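# A short proof of the decay and sensitivity theorems for heterogeneous scattering coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Chow and Zou [1] introduced the scattering coefficients of a planar medium with bounded measurable permittivity and permeability. Their main results are the super-exponential decay of these coefficients and a first-order sensitivity formula. We derive both from one identity: up to a fixed diagonal term, the coefficients are matrix entries of the inverse of the operator that defines the direct problem. Decay is then the boundedness of this inverse, and sensitivity is the resolvent identity. The proof needs no Green function, layer potential, boundary regularity or eigenvalue assumption. We also correct three points in the printed statements and show that the corrections are necessary.

## 1. The theorem

All references to [1] are to its arXiv version. In its notation, put
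$$k=\omega\sqrt{\mu_0\varepsilon_0},\qquad a=\mu_0/\mu,\qquad b=\omega^2\mu_0\varepsilon .$$
The equation becomes
$$\nabla\cdot a\nabla u+bu=0\quad\text{in }\mathbb R^2. \tag{1}$$

Fix a bounded open set $\Omega$ and a disc $B=\{|x|<R\}$ containing $\overline\Omega$. A *medium* is a pair of real functions $a,b\in L^\infty(\mathbb R^2)$ with $\operatorname{ess\,inf}a>0$ and $(a,b)=(1,k^2)$ outside $\Omega$.

Write $H_n=H_n^{(1)}$ and $v_m=J_m(kr)e^{im\theta}$. An *incident field* is a solution $v=\sum_m\alpha_mv_m$ of $(\Delta+k^2)v=0$ in $\mathbb R^2$. Its *total field* is the solution $u\in H^1_{\rm loc}$ of (1) for which $u-v$ is outgoing, that is, satisfies the Sommerfeld condition. Existence and uniqueness are included in the proof below.

Let $u_m$ be the total field of $v_m$. The *scattering coefficients* $W_{nm}$ are given by
$$u_m-v_m=-\frac i4\sum_nW_{nm}H_n(kr)e^{in\theta},\qquad r\ge R. \tag{2}$$
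Section 4 checks that this agrees with the definition in [1]. Since $\overline{v_n}=(-1)^nv_{-n}$, the total field of $\overline{v_n}$ is
$$\tilde u_n=(-1)^nu_{-n}.$$
Finally, put
$$d_0=1,\qquad d_n=\Big(\frac{ekR}{2|n|}\Big)^{|n|}\quad(n\ne0).$$

**Theorem.** For every medium $(a,b)$ there are $C,\delta_0>0$, depending only on $a,b,k,R$, such that the following hold.

**(A) Decay.** For all $n,m\in\mathbb Z$, $\;|W_{nm}|\le C\,d_nd_m$.

**(B) Sensitivity.** Let $(a^\delta,b^\delta)$ be another medium, with scattering coefficients $W^\delta_{nm}$. Suppose that $\delta:=\max(\|a^\delta-a\|_\infty,\|b^\delta-b\|_\infty)\le\delta_0$. Then for all $n,m\in\mathbb Z$,
$$\Big|W^\delta_{nm}-W_{nm}-\int_\Omega\big[(a^\delta-a)\nabla\tilde u_n\cdot\nabla u_m-(b^\delta-b)\,\tilde u_nu_m\big]\Big|\le C\delta^2d_nd_m .$$

**(C) Expansion.** For every incident field $v=\sum\alpha_mv_m$ and every $r>R$,
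$$u-v=-\frac i4\sum_{n,m}\alpha_mW_{nm}H_n(kr)e^{in\theta},$$
with absolute convergence.

**(D) Far field.** For $v=e^{ik\xi\cdot x}$ with $\xi=(\cos\theta_\xi,\sin\theta_\xi)$,
$$u-v=-ie^{-i\pi/4}\frac{e^{ikr}}{\sqrt{8\pi kr}}\sum_{n,m}i^{m-n}e^{-im\theta_\xi}e^{in\theta}W_{nm}+O(r^{-3/2}).$$

These are Theorems 3.2, 6.4, 2.2 and 4.2 of [1], which are all the theorems of that paper. Our $\delta$ is comparable to its $\widehat\varepsilon$. The three corrections are as follows.

1. Theorem 6.4 prints $\overline{u_n}$ in place of $\tilde u_n$. The two agree at the background medium, which is the only case needed in [1, §7]. In general the printed formula is false (Section 4).
2. Part (A) gives the printed bound $K^{|n|+|m|}/(|n|^{|n|}|m|^{|m|})$ for $(n,m)\neq(0,0)$, with $K=\max(1,C)\,ekR/2$. At $(0,0)$ that bound would read $|W_{00}|\le1$, which is false (Section 4).
3. The normalization of the far field in [1, Definition 4.1] has an extra factor $\mu_0$. Part (D) shows that it must be removed for Theorem 4.2 to hold.

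## 2. Earlier proofs and what is new

Ammari, Kang, Lee and Lim [2] treated homogeneous inclusions by layer potentials.

For heterogeneous media, [1] constructs a Neumann function using De Giorgi–Nash–Moser theory. It obtains decay by inverting a $2\times2$ system of boundary integral equations. Its sensitivity argument adds a factorization through three Neumann-to-Dirichlet maps, a quoted perturbation estimate, a quadratic energy identity and polarization. Baldassari [3] reproves decay for Lipschitz domains, again with the Neumann function and the boundary system. Both papers exclude interior Dirichlet and Neumann eigenvalues.

The shortest alternative I know adapts the textbook volume-integral method [4]. One first proves well-posedness. One then represents the scattered field by the fundamental solution, expands by Graf's addition formula, estimates the $v_n$ and their gradients, and proves a reciprocity identity for two media.

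The proof here stops after the first of those steps, because the operator used for well-posedness already gives $W$ by formula (8) below. It also gives more than [1]:

- $\Omega$ is arbitrary, and no frequency is excluded.
- The decay rate $d_n$ is explicit and does not depend on the medium.
- The remainder in (B) decays at the same rate as the coefficients.

The ingredients are classical. Expressing a scattering matrix through an interior problem with outgoing boundary conditions is the idea of Kapur and Peierls [5]. Steps 1 and 2 are the standard well-posedness argument with an exact boundary condition (see [6, 7]). Identity (9) is a form of the two-potential formula of scattering theory. The contribution is the reduction of the theorems of [1] to (8), together with the improvements and corrections above. Section 5 adds a rigorous version of the multifrequency application.

## 3. Proof

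Let $X=H^1(B)$, and let $\langle\cdot,\cdot\rangle$ be the **bilinear** pairing between $X'$ and $X$. For $\varphi\in X$ put
$$\hat\varphi(n)=\frac1{2\pi}\int_0^{2\pi}\varphi(R,\theta)e^{-in\theta}\,d\theta .$$
The trace theorem says that $\sum(1+|n|)|\hat\varphi(n)|^2\le C\|\varphi\|_X^2$. Set
$$t=kR,\qquad h_n=H_n(t)=(-1)^nh_{-n},\qquad \lambda_n=tH_n'(t)/h_n=\lambda_{-n}.$$

### Standard facts used

*Hankel functions* [8, §§10.5, 10.6, 10.19]. We have
$$J_n(t)H_n'(t)-J_n'(t)H_n(t)=\frac{2i}{\pi t},\qquad |h_n|\,d_n\sim\sqrt{\frac2{\pi|n|}}\quad(|n|\to\infty), \tag{3}$$
and $tH_n'(t)=th_{n-1}-nh_n$. Hence $h_n\ne0$ and
$$\operatorname{Im}\lambda_n=\frac2{\pi|h_n|^2}>0,\qquad \lambda_n+|n|\to0\quad(|n|\to\infty). \tag{4}$$

*Separation of variables outside a disc* [4, 6, 7]. Each $g\in H^{1/2}(\partial B)$ is the trace of exactly one outgoing Helmholtz solution outside $B$ that is locally $H^1$ up to $\partial B$. This solution is $\sum c_nH_n(kr)e^{in\theta}$ with $c_n=\hat g(n)/h_n$, and its normal derivative is computed termwise. It has the form $r^{-1/2}e^{ikr}F(\theta)+O(r^{-3/2})$, uniformly in $\theta$, with $F$ continuous.

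*Unique continuation in the plane* [9]. An $H^1_{\rm loc}$ solution of (1) that vanishes on a nonempty open set is zero.

The last fact serves only to show that the total field is unique. The definition of $u_m$ presupposes this, and [1] uses it without proof in its Lemma 3.1.

### Step 1. The direct problem

Define $A:X\to X'$ and $f_m\in X'$ by
$$\langle Au,\varphi\rangle=\int_B(a\nabla u\cdot\nabla\varphi-bu\varphi)-2\pi\sum_n\lambda_n\hat u(n)\hat\varphi(-n),\qquad \langle f_m,\varphi\rangle=-\frac{4i}{h_m}\hat\varphi(-m).$$
By (3), (4) and the trace theorem, $A$ is bounded and
$$\|f_m\|_{X'}\le Cd_m. \tag{5}$$
Since $\lambda_n=\lambda_{-n}$, the operator is symmetric: $\langle Au,\varphi\rangle=\langle A\varphi,u\rangle$.

Fix an incident field $v=\sum\alpha_mv_m$. Any $u\in X$ has exactly one $H^1_{\rm loc}$ extension of the form $v+\sum c_nH_n(kr)e^{in\theta}$ outside $B$. Its trace and, by the Wronskian in (3), its exterior normal derivative satisfy
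$$\hat u(n)=\alpha_nJ_n(t)+c_nh_n,\qquad R\,\widehat{\partial_ru}(n)=\lambda_n\hat u(n)-\frac{2i\alpha_n}{\pi h_n}. \tag{6}$$
Applying the second identity to the smooth function $v$ itself shows that $\sum|\alpha_n/h_n|<\infty$. Hence $\sum|\alpha_n|d_n<\infty$.

The extension solves (1) exactly when
$$\int_B(a\nabla u\cdot\nabla\varphi-bu\varphi)=2\pi R\sum_n\widehat{\partial_ru}(n)\,\hat\varphi(-n)\qquad\text{for all }\varphi\in X.$$
By (6), it is therefore a total field of $v$ if and only if
$$Au=\sum_m\alpha_mf_m. \tag{7}$$

### Step 2. The operator $A$ is invertible

Remove from the form of $A$ the term $-\int_B(b+1)u\varphi$ and the finitely many boundary terms with $\operatorname{Re}\lambda_n>0$, if there are any. The removed terms define a compact operator. At $\varphi=\bar u$, the remaining form has real part at least $\int_B(a|\nabla u|^2+|u|^2)$. By Lax–Milgram, $A$ is Fredholm of index zero.

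If $Au=0$, then
$$0=\operatorname{Im}\langle Au,\bar u\rangle=-2\pi\sum_n\operatorname{Im}\lambda_n\,|\hat u(n)|^2 .$$
By (4), $u$ has zero trace. By Step 1, its extension by zero solves (1), so $u=0$ by unique continuation. Thus $A^{-1}$ is bounded, and total fields exist and are unique.

(Under the hypotheses of [1], the citation of [9] is unnecessary when $\mathbb R^2\setminus\overline\Omega$ is connected. Analyticity gives $u=0$ there, so a nonzero $u$ would be a Neumann eigenfunction in $\Omega$, which [1] excludes.)

### Step 3. The formula for $W$

Put $\tilde f_n=(-1)^nf_{-n}$, so that $\langle\tilde f_n,\varphi\rangle=-4i\hat\varphi(n)/h_n$. By (7),
$$u_m=A^{-1}f_m,\qquad\tilde u_n=A^{-1}\tilde f_n .$$
The $n$-th Fourier coefficient of (2) at $r=R$ now reads
$$\boxed{\,W_{nm}=-\langle\tilde f_n,A^{-1}f_m\rangle-4i\,\frac{J_n(t)}{h_n}\,\mathbf 1_{n=m}.\,} \tag{8}$$
On the right, only $A$ depends on the medium.

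### Step 4. Decay and sensitivity

Let $A_0$ be the operator of the background medium $(1,k^2)$, whose scattering coefficients vanish. Subtracting (8) for that medium gives
$$W_{nm}=\langle\tilde f_n,(A_0^{-1}-A^{-1})f_m\rangle .$$
With (5), this proves **(A)**.

Let $A_\delta$ be the operator of $(a^\delta,b^\delta)$, and put $D=A_\delta-A$. Then
$$\langle Du,\varphi\rangle=\int_\Omega\big[(a^\delta-a)\nabla u\cdot\nabla\varphi-(b^\delta-b)u\varphi\big],\qquad\|D\|\le\delta .$$
Write $u_m^\delta=A_\delta^{-1}f_m$. From (8), the identity $A^{-1}-A_\delta^{-1}=A^{-1}DA_\delta^{-1}$ and the symmetry of $A$, we get
$$W^\delta_{nm}-W_{nm}=\langle A\tilde u_n,A^{-1}Du^\delta_m\rangle=\langle Du_m^\delta,\tilde u_n\rangle . \tag{9}$$
This holds for any two media.

The integral in (B) is $\langle Du_m,\tilde u_n\rangle$, and $u^\delta_m-u_m=-A_\delta^{-1}Du_m$. If $\delta\le\delta_0:=1/(2\|A^{-1}\|)$, the Neumann series gives $\|A_\delta^{-1}\|\le2\|A^{-1}\|$. The error in (B) is therefore
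$$|\langle DA_\delta^{-1}Du_m,\tilde u_n\rangle|\le2\|A^{-1}\|^3\,\delta^2\,\|f_m\|\,\|\tilde f_n\|\le C\delta^2d_nd_m .$$
This proves **(B)**.

### Step 5. The two expansions

By (7), $u=\sum\alpha_mu_m$ in $X$. Hence the coefficients in (6) are $c_n=-\frac i4\sum_mW_{nm}\alpha_m$, which is the formula in **(C)**. Absolute convergence follows from (A), from $\sum|\alpha_m|d_m<\infty$, and from the bound $d_n|H_n(kr)|\le C_r(R/r)^{|n|}$, which is (3) at radius $r$.

For a plane wave, $\alpha_m=i^me^{-im\theta_\xi}$ by the Jacobi–Anger expansion. As $r\to\infty$,
$$H_n(kr)\sim 4\,i^{-n}e^{-i\pi/4}\frac{e^{ikr}}{\sqrt{8\pi kr}} .$$
So the $n$-th Fourier coefficient of the far field $F$ of $u-v$ is $4i^{-n}e^{-i\pi/4}c_n/\sqrt{8\pi k}$. The resulting Fourier series converges absolutely by (A), and this proves **(D)**. ∎

## 4. Comparison with the printed statements

**The definitions agree.** Under its additional hypotheses, [1] defines the coefficients as
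$$\mu_0\int_{\partial\Omega}\overline{v_n}\,\Lambda_0^{-1}(\Lambda_0-\Lambda)g_m .$$
Here $\Lambda$ and $\Lambda_0$ are the interior Neumann-to-Dirichlet maps of the medium and the background, and $\mu_0g_m=\partial_\nu u_m^+$. We have $\Lambda g_m=u_m$ and $\mu_0\Lambda_0^{-1}\overline{v_n}=\partial_\nu\overline{v_n}$, and $\Lambda_0$ is symmetric. So the expression equals
$$\int_{\partial\Omega}\big(\overline{v_n}\,\partial_\nu u_m^+-u_m\,\partial_\nu\overline{v_n}\big).$$
Green's identity moves this integral to $\partial B$. By (2) and (3), its value there is $2\pi t\cdot(-\frac i4W_{nm})\cdot\frac{2i}{\pi t}=W_{nm}$.

**Energy conservation.** Testing (1) with $\overline{u_m}$ on $B$ gives $\operatorname{Im}\int_{\partial B}\overline{u_m}\,\partial_ru_m=0$. Inserting (2) and using the Wronskian gives the classical optical theorem:
$$\sum_n|W_{nm}|^2=-4\operatorname{Im}W_{mm}. \tag{10}$$
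In particular $|W_{mm}|\le4$, and then $|W_{nm}|\le4$ for all $n,m$. The error in (B) is thus always at most $8+C\delta$. So the bound $O(\delta^2)$, uniform in $n,m$, holds for $\delta>\delta_0$ as well.

**The formula with $\overline{u_n}$ is false.** Take a disc $\Omega$ for which $k^2$ is neither a Dirichlet nor a Neumann eigenvalue. Let $a=1$ and $b=k^2+s\psi$, where $\psi\in C_c(\Omega)$ is nonnegative and nonzero. For small $|s|$ these media satisfy the hypotheses of [1].

If the printed formula held at each of them, then
$$\frac{d}{ds}W_{00}=-\int_\Omega\psi\,|u_0|^2$$
would be real. Since $W_{00}=0$ at $s=0$, the coefficient $W_{00}$ would be real for all small $s$, and hence zero by (10). But its derivative at $s=0$ is $-\int\psi\,J_0(kr)^2<0$, a contradiction.

The error in [1] comes from treating the exterior Neumann-to-Dirichlet map as self-adjoint, when it is only symmetric. For the same reason the Hermitian symmetry in [1, Corollary 5.2] fails: by (10), it forces $W=0$. The correct relation, $W_{nm}=(-1)^{n+m}W_{-m,-n}$, follows from (8) and the symmetry of $A$.

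**The bound $|W_{00}|\le1$ is false.** Let $\Omega$ be the unit disc, with $a=1$ and $b=\kappa^2$ in $\Omega$, and suppose $Y_0(k)\ne0$. Between consecutive zeros of $J_0$, the function $\kappa J_0'(\kappa)/J_0(\kappa)$ takes every real value. Choose $\kappa$ so that it equals $kY_0'(k)/Y_0(k)$.

A multiple of $J_0(\kappa r)$ then continues outside $\Omega$ as $-iY_0(kr)=J_0(kr)-H_0(kr)$. Hence $W_{00}=-4i$. By continuity, $|W_{00}|>1$ on an interval of values of $\kappa$, so excluding eigenvalues does not help.

## 5. Supplement: linearized reconstruction

This section is not needed for the theorem. At the background medium, (B) is the linearization on which [1, §7] rests. The multifrequency formulas there are formal. For example, the weight $g_n^{(0)}=1/k$ requires the divergent integral $\int_0^\infty kJ_n(kr)^2dk$ to equal $1/r$. I do not claim those formulas as printed, but the following rigorous version recovers the medium from the same data.

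Let $\Omega$ be the unit disc, $\mu=\mu_0$, and $q=(\varepsilon-\varepsilon_0)/\varepsilon_0=\sum_pq_p(r)e^{ip\theta}$. Fix $n,m$ and put $S=\{|n|+|m|+2j:j\ge0\}$. By [8, (10.8.3)],
$$J_n(z)J_m(z)=\sum_{s\in S}\beta_sz^s,\qquad\text{with every }\beta_s\ne0.$$
Choose an even Schwartz function $\chi$ with $\int_{\mathbb R}\chi(k)e^{ik\tau}dk=1$ for $|\tau|\le2$. This is the usual reproducing kernel for band-limited functions. Set
$$g_s(k)=\frac{2(-1)^s\chi^{(s)}(k)}{s!\,\beta_s\,k^2}.$$

**Proposition.** For every $s\in S$,
$$\int_0^\infty g_s(k)W_{nm}(k)\,dk=-2\pi\int_0^1q_{n-m}(r)\,r^{s+1}dr+O(\|q\|_\infty^2),$$
with a constant depending only on $n,m,s,\chi$.

*Proof.* Put $\eta=\|q\|_\infty$. Identity (9), with the background as reference, gives $W_{nm}=-k^2\int q\,\overline{v_n}u_m$. Its linear part is
$$W^{\rm lin}_{nm}=-k^2\int q\,\overline{v_n}v_m=-2\pi k^2\int_0^1q_{n-m}(r)J_n(kr)J_m(kr)\,r\,dr .$$

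We first bound $W_{nm}-W^{\rm lin}_{nm}$ at all frequencies. The Lippmann–Schwinger equation [4] reads
$$u_m-v_m=\tfrac i4k^2H_0(k|\cdot|)*(qu_m).$$
Since $|H_0(z)|\le Cz^{-1/2}$ for $z>0$, the operator on the right has norm at most $\gamma:=C'k^{3/2}\eta$ on $L^2(\Omega)$. Recall also that $|v_m|\le1$.

If $\gamma\le\frac12$, then $\|u_m-v_m\|_{L^2(\Omega)}\le2\gamma\sqrt\pi$, so the difference is at most $2\pi\gamma k^2\eta$. If $\gamma>\frac12$, then (10) bounds it by $4+\pi k^2\eta\le16\gamma^2+2\pi\gamma k^2\eta$. In both cases
$$|W_{nm}-W_{nm}^{\rm lin}|\le C\eta^2(k^3+k^{7/2}),$$
which is integrable against $|g_s|$.

By Bessel's integral, $J_n(z)J_m(z)=\int e^{iz\tau}d\sigma(\tau)$ for a finite complex measure $\sigma$ on $[-2,2]$. Thus, for $0\le r\le1$,
$$\int_{\mathbb R}\chi^{(s)}(k)J_n(kr)J_m(kr)\,dk=\int(-ir\tau)^sd\sigma(\tau)=(-1)^ss!\,\beta_sr^s .$$
The integrand on the left is even, so $\int_0^\infty g_s(k)J_n(kr)J_m(kr)k^2dk=r^s$. Fubini's theorem finishes the proof. ∎

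By Weierstrass's theorem, the powers $r^s$ with $s\in S$ span a dense subspace of $L^2((0,1),r\,dr)$. For each $p\in\mathbb Z$, choose one pair with $n-m=p$, orthonormalize its powers, and multiply them by $e^{ip\theta}$. This gives an orthogonal basis of $L^2(\Omega)$.

The proposition recovers each coefficient of $q$ in this basis with error $O(\|q\|_\infty^2)$, where the constant depends on the basis element. From linearized data it recovers every coefficient, and hence $q$, exactly.
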